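\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Knots with non-integral trace at a prescribed set of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every finite set $S$ of primes we construct infinitely many hyperbolic knots whose traces are non-integral at exactly the primes in $S$. If $3\notin S$, their Alexander polynomial can be prescribed as well. We also show that every knot is concordant to infinitely many hyperbolic knots that have the same Alexander polynomial and have non-integral trace at all primes in $S$. This answers a question of Reid and Rouse.
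\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $K$ be a hyperbolic knot, with $S^3\setminus K=\mathbb{H}^3/\Gamma$. Rigidity forces the traces of $\Gamma$ to be algebraic \cite[Theorem 3.1.2]{MR}. They need not be algebraic integers, and when they are not, work of Bass \cite{Bass} produces a closed essential surface in the knot complement. To record where integrality fails, let $S(K)$ be the set of rational primes $p$ such that some trace of $\Gamma$ is non-integral at a prime above $p$. This is a finite set, and $K$ has \emph{non-integral trace} if it is non-empty. Our main result determines which sets occur.

\begin{theorem}\label{main}
Let $S$ be a finite set of primes.
\begin{enumerate}
\item[(a)] There are infinitely many hyperbolic knots $K$ with $S(K)=S$.
\item[(b)] If $3\notin S$ and $\Delta$ is the Alexander polynomial of any knot, then these knots can be chosen to have Alexander polynomial $\Delta$.
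\end{enumerate}
\end{theorem}

\noindent If further primes are tolerated, then $3$ is no exception, and the concordance class can be prescribed too.

\begin{theorem}\label{conc}
Let $S$ be a finite set of primes and $J\subset S^3$ a knot. There are infinitely many hyperbolic knots $K$ with $S(K)\supset S$ that are smoothly concordant to $J$ and have the same Alexander polynomial as $J$.
\end{theorem}

Reid and Rouse \cite{RR} proved that infinitely many knots have non-integral trace. Their knots have $2\in S(K)$. They also list $170$ examples with at most $12$ crossings, in which the primes $2,3,5,7,13,17,23$ appear. Infinite families of links had been found by Chesebro and DeBlois \cite{ChD}. Neither the family nor the list in \cite{RR} contains a knot with trivial Alexander polynomial, and Question~3 of that paper asks whether such a knot can have non-integral trace. Each of our theorems answers this affirmatively, the second with slice knots.

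From \cite{RR} we take the idea of following a trace along a curve of characters. In place of the irreducibility theorem used there we use $p$-adic equidistribution \cite{CL}. The tangle $G$ below comes from the Kinoshita--Terasaka knot \cite{KT}. Inserting such tangles so as to preserve concordance class and Alexander polynomial is a device found in Bleiler \cite{Ble} and Soma \cite{So}, and Stoimenow \cite{Sto} showed that arborescent knots realize all Alexander polynomials. Our character calculations build on those of Riley \cite{Ril} for two-bridge knots; a tangle calculus for trace-free representations is given in \cite{Chen}.

\section{The basic construction}\label{basic}

Our knots are closures of long sums of tangles. A few fixed summands are responsible for the primes in $S$ and for the Alexander polynomial. They are followed by $n$ copies of a tangle $G$ that the Alexander polynomial does not see. As $n$ grows, the Galois conjugates of the holonomy spread over the character curves of the fixed summands, and so reach points with non-integral trace.

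\subsection{Tangles}\label{tangles}
A \emph{tangle} is a ball containing two disjoint arcs with endpoints NW, NE, SW, SE. The essential simple closed curves on its four-punctured boundary are denoted $c_r$, for slopes $r\in\Q\cup\{\infty\}$. Here $c_\infty$ separates left from right and $c_0$ separates top from bottom. Let $[r]$ be the rational tangle in which $c_r$ bounds a disc. We call $[\pm1/2]$ \emph{clasps}. We write $T+T'$ for the horizontal sum, $nT$ for a sum of $n$ copies, and $\overline T$ for the reflection of $T$ exchanging left and right.

A \emph{re-marking} of $T$ is its image under an orientation-preserving homeomorphism of the ball preserving the set of endpoints. It moves slopes by an element of $\PSL(2,\Z)$, and every element occurs. Examples are $T+[k]$ for $k\in\Z$, and the quarter turn $T^*$, which act by $r\mapsto r+k$ and $r\mapsto-1/r$. To \emph{fill} $T$ along $r$ is to attach the rational tangle in which $c_r$ bounds a disc. The closures $N(T)$ and $D(T)$ are the fillings along $0$ and $\infty$, and $N(T+[r])$ is the filling along $-r$.

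The \emph{type} of a slope is its reduction modulo $2$, one of $0,1,\infty$. The type of a tangle $T$ is the type of the slopes $r$ for which $[r]$ pairs the endpoints as $T$ does. A union of two tangles is a knot exactly when their types, read on the common boundary, differ.

A tangle is \emph{essential} if its punctured boundary is incompressible and it has no local knots. Our summands will always be essential, or rational of finite slope. The summing discs are then incompressible, and the sum is essential as soon as one summand is essential or two are non-integral rational tangles \cite{Lic,Wu}. A knot which is the union of two essential tangles is prime \cite{Lic} and is not a torus knot. If both are built from rational tangles by sums and re-markings, then the knot is hyperbolic, since the only non-hyperbolic arborescent knots are torus knots (Bonahon--Siebenmann, see \cite[Theorem 1.5]{FG}).

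A \emph{tower} over $T$ is the last term of a sequence $T=T_0,T_1,\dots,T_h$, with $h\geq1$, in which $T_{i+1}$ is a re-marking of $T_i+[1/2]$ and no $T_i$ has type $\infty$. Either clasp may be used, since $[-1/2]=[1/2]+[-1]$.

Let $\varphi$ be a re-marking acting by $r\mapsto-(r+1)/(2r+1)$; it exchanges $\infty$ and $-1/2$. A \emph{cable tangle} is one obtained from $[0]$ by repeated use of the operations
\[
V\mapsto V+[2k],\qquad V\mapsto\overline V,\qquad V\mapsto(\varphi V+[1/2])^* .
\]
It has type $0$, and is either an integer tangle or a tower over a non-integral rational tangle. Put
\[
M=[-1/3]+[1/2],\qquad E=M^*,\qquad G=E+\overline E,\qquad H=(G+M)^* .
\]
Since $\varphi[-2]=[-1/3]$, both $E$ and $\overline E$ are cable tangles. For odd $q=2m-1\geq3$ and even $j\geq4$ put
\[
L_q=\Big[\frac{3}{3m-1}\Big]+\Big[\frac{-3}{3m-2}\Big],\qquad
L'_j=G_j+\Big[\frac1{j-2}\Big],
\]
where $G_j$ is a re-marking of $G$ acting by $r\mapsto r/(1-jr)$. Both have type $\infty$. It will be useful that
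\begin{equation}\label{move}
\begin{aligned}
r\mapsto \tfrac{-1}{r-m}&\quad\text{sends}\quad \tfrac13,\ \tfrac23,\ m\quad\text{to}\quad\tfrac3{3m-1},\ \tfrac3{3m-2},\ \infty,\\
r\mapsto \tfrac{r}{1-jr}&\quad\text{sends}\quad \tfrac12,\ \tfrac1j\quad\text{to}\quad\tfrac{-1}{j-2},\ \infty .
\end{aligned}
\end{equation}
In particular $N(L_q)$ is a trefoil and $N(L'_j)=N(G+[-1/2])$.

\subsection{Alexander polynomials}\label{alex}
We use the Conway normalization $\nabla(z)$. Orient a tangle $T$ of type $0$ or $\infty$ so that NW and SE point inwards, and set $\nu(T)=\nabla_{N(T)}$ and $\delta(T)=\nabla_{D(T)}$. By \cite{Con},
\begin{equation}\label{conway}
\nu(T+T')=\nu(T)\delta(T')+\delta(T)\nu(T'),\qquad \delta(T+T')=\delta(T)\delta(T').
\end{equation}
If $T$ has type $0$, then $\nu(T)$ is odd, $\delta(T)$ is even with constant term $1$, and reflection changes $(\nu,\delta)$ to $(-\nu,\delta)$. For the tangles $[\pm2k]$ the pairs $(\nu,\delta)$ are $(kz,1)$ and $(-kz,1)$, and for the two clasps they are $(1,z)$ and $(1,-z)$. As $N(M)$ is the unknot, it follows that
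\[
\nu(G)=0,\qquad \delta(G)=\delta(H)=\delta((L'_j)^*)=1,\qquad\delta(L_q^*)=1+z^2 .
\]

\begin{lemma}\label{realize}
\begin{enumerate}
\item[(a)] For every odd $f\in\Z[z]$ there is a cable tangle $V$ with $\nu(V)=f$ and $\delta(V)=1$.
\item[(b)] If $T$ has type $0$ and $z\nu(T)\equiv\pm1 \bmod\delta(T)$, then there is a tower $W$ over $T$, of type $0$, with $\delta(W)=1$.
\item[(c)] The hypothesis of (b) holds for $(L'_j)^*$, and for $L_q^*$ if $q\equiv1\bmod12$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $V'=(\varphi V+[1/2])^*$. Then $D(V')=D(V)$, and $N(V')$ is the connected sum of a Hopf link with $D(\varphi V)=N(V+[1/2])$. So $\delta(V')=1$ and $\nu(V')=\pm z\pm z^2\nu(V)$. Reflection changes the sign of $\nu$, and twisting adds any integer multiple of $z$. Now use induction on the degree of $f$.

(b) Choose the clasp $C$, with $\delta(C)=\epsilon z$, so that $\delta(T)$ divides $1-\epsilon z\nu(T)$. The quotient has the form $1+\epsilon zf$ with $f$ odd. Take $V$ as in (a). By \eqref{conway} the knot $K=N(T+C+V)$ has $\nabla_K=1$. The complement of $V$ in $K$ is a re-marking of $T+C$. Undo the tower $V$ one stage at a time, each time adding its clasp to the complementary tangle, until only a rational tangle is left. Mark the complement $W$ of that tangle so that $D(W)=K$ and $W$ has type $0$. Since $K$ is a knot, no tangle to which a clasp was added has type $\infty$. So $W$ is a tower over $T$.

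(c) For $(L'_j)^*$ there is nothing to prove. By \eqref{move}, and up to mirror images, $D(L_q)$ is the connected sum of the fillings of $[1/3]$ and $[2/3]$ along $m$. These two tangles are oriented as parts of the trefoil which is their union. Neither has type $\infty$, so the two strands enclosed by $c_\infty$ are parallel. The skein relation therefore gives $\nabla_{m+1}-\nabla_{m-1}=\pm z\nabla_m$ for each sequence of fillings. Modulo $1+z^2$ this yields $\nabla_{m+3}\equiv\pm z\nabla_m$ and $\nabla_{m+6}\equiv-\nabla_m$. For $m=1$ the fillings are a Hopf link and an unknot. Hence $\nu(L_q^*)\equiv\pm z$ whenever $m\equiv1\bmod 6$.
\end{proof}

\subsection{The knots}\label{knots}
For Theorem \ref{main}, let $q$ be the square of the product of the odd primes in $S$, and set
\begin{equation}\label{first}
K_n=N\big(W+H+V+nG+[1/2]\big),\qquad n\geq2 .
\end{equation}
Here $W$ is a tower of type $0$ over $L_q^*$ and $V$ is a cable tangle. We omit $W$ if $q=1$, and we omit $H$ if $2\notin S$. By \S\ref{tangles}, $K_n$ is a hyperbolic knot. If $3\in S$, take $W=(L_q^*+[1/2])^*$ and $V=[0]$. If $3\notin S$, then $q\equiv1\bmod12$, and Lemma \ref{realize} lets us take $\delta(W)=1$. Then
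\[
\nabla_{K_n}=1\pm z\big(\nu(W)+\nu(H)+\nu(V)\big),
\]
and we choose $V$ so that this is the prescribed polynomial.

For Theorem \ref{conc}, apply \cite[Theorem 1.1]{My} to find an arc with ends on $J$ such that the exterior of its union with $J$ is irreducible, boundary-irreducible and atoroidal. The complement of a neighbourhood of the arc is an essential atoroidal tangle $Q$. Mark it so that $N(Q)=J$ and $Q$ has type $\infty$. Let $W$ be a tower of type $0$ over $(L'_j)^*$ with $\delta(W)=1$, and set
\begin{equation}\label{second}
K_n=N(Q+P_n),\qquad P_n=W+\overline W+H+\overline H+nG,\qquad n\geq2 .
\end{equation}
A tangle $T$ of type $0$ is a string link, and $T+\overline T$ is concordant to $[0]$. So $K_n$ is concordant to $J$. Since $\nu(P_n)=0$ and $\delta(P_n)=1$, we have $\nabla_{K_n}=\nabla_J$. The tangle $P_n$ is essential, and it is atoroidal because $N(P_n+M)$ is hyperbolic. A union of two essential atoroidal tangles has atoroidal exterior \cite[Theorem 1]{So}. Hence $K_n$ is hyperbolic.

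Both theorems now follow from the next two propositions, which are proved in \S\ref{nonint} and \S\ref{int}.

\begin{proposition}\label{lower}
Let $K_n$ be given by \eqref{first}, or by \eqref{second} with suitable choices of $j$ and of the marking of $Q$. Then $S\subset S(K_n)$ for all large $n$, and the degree of the trace field of $K_n$ tends to infinity.
\end{proposition}

\begin{proposition}\label{upper}
If $K_n$ is given by \eqref{first}, then $S(K_n)\subset S$.
\end{proposition}

\section{Details about the tangles}\label{details}

A representation of a knot or tangle group in $\SL(2)$ is \emph{parabolic} if all meridians have trace $2$. The holonomy of $K_n$ lifts to a faithful parabolic representation over $\overline\Q$. By \S\ref{tangles} it stays faithful on any run of consecutive summands that leaves out a copy of $E$ or $\overline E$, and on all the tangles from which the summands are built. We extend fields whenever a square root or eigenvalue is needed, and $i^2=-1$.

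\subsection{Markoff maps}\label{markoff}
Given a parabolic representation $\rho$ of $T$, put $U_r=U_r(T)=2-\tr\rho(c_r)$. Let $r,s$ be Farey neighbours and $t,t'$ their two common neighbours. The trace relations for the four-holed sphere \cite{Gol} become $(U_r+U_s+U_t)^2=U_rU_sU_t$ and $U_t+U_{t'}=U_rU_s-2U_r-2U_s$. Thus there are square roots $u_r$ of the $U_r$ with
\begin{equation}\label{mark}
u_r^2+u_s^2+u_t^2=u_ru_su_t,\qquad u_t+u_{t'}=u_ru_s .
\end{equation}
Such a family is a \emph{Markoff map} \cite{Bow}. It is determined by its values on any one Farey triangle. We abbreviate $(u,v,w)=(u_\infty,u_0,u_1)$ and $U=U_\infty$. When $u\neq0$ is fixed, $(v,w)$ is determined by $\rho$ up to a common sign.

The Markoff map of $[r]$ vanishes at $r$. For any Markoff map vanishing at $r$, the $U_s$ are alternately $x$ and $-x$ at the neighbours of $r$. By induction each $U_s$ with $s\neq r$ lies in $\Z[x]$, and its degree is the distance $|ad-bc|$ between $r=a/b$ and $s=c/d$. We call $x$ the \emph{parameter} of $[r]$. It determines the character of $[r]$.

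Suppose that $U\neq0$. This holds for faithful representations of our summands, because two unipotents whose product has trace $2$ commute. Let $(A,B)$ and $(A',B')$ be the images of the left and right pairs of meridians, with $AB=A'B'=\rho(c_\infty)$. After conjugation,
\[
A=\begin{pmatrix}1&u\\0&1\end{pmatrix},\quad B=\begin{pmatrix}1&0\\-u&1\end{pmatrix};\qquad\text{put}\quad
\lambda=\frac{1-AB}{u}=\begin{pmatrix}u&-1\\1&0\end{pmatrix}.
\]
Then $\lambda^2-u\lambda+1=0$. Conjugation by $\lambda$ takes $(A,B)$ to $(ABA^{-1},A)$, which is the effect of the crossing $[1]$. There is a matrix $\gamma=\gamma(T)$ in $\SL(2)$, unique up to sign, conjugating $(A,B)$ to $(A',B')$. It commutes with $AB$, so $\gamma=\alpha+\beta\lambda$ with $\alpha^2+u\alpha\beta+\beta^2=1$. One computes $U_0=2-\tr A^{-1}A'=-u^2\beta^2$. Applying this to $T+[-1]$ gives $U_1=-u^2\alpha^2$. So, up to sign,
\begin{equation}\label{gamma}
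iu\,\gamma(T)=w-v\lambda,\qquad\gamma(T+T')=\gamma(T)\gamma(T'),\qquad\gamma(\overline T)=\gamma(T)^{-1}.
\end{equation}
In the last formula $\overline T$ carries the reflected representation. If $\rho$ extends to $N(T)$, then $\gamma(T)=\pm1$. The characters of $T$ and $T'$ determine that of $T+T'$, since $(A,B)$ is irreducible. We also write $\lambda$ for a chosen scalar root of $\lambda^2-u\lambda+1$. The scalar $s=\alpha+\beta\lambda$ is then the \emph{eigenvalue} of $T$, and $s^{-1}=\alpha+\beta\lambda^{-1}$.

\subsection{Character calculations for $G$}\label{calc}
From \eqref{mark} and \eqref{gamma} we obtain
\begin{equation}\label{clasp}
\begin{aligned}
\gamma([1/2])&=\frac{\lambda-\epsilon i}{\eta},& u&=\epsilon i\eta^2,& U_0&=\eta^2\qquad(\epsilon=\pm1),\\
\gamma([-1/3])&=\frac{\lambda^{-1}-iy}{y^2-1},& u&=iy(y^2-1),& U_0&=y^2 .
\end{aligned}
\end{equation}
For $M$, choose the sign of $u$ so that $\epsilon=1$. Then $\eta^2=y(y^2-1)$, so $y$ is a rational function of traces and determines the character. Multiplying gives $\gamma(M)=(y^2+y-1-i\lambda)/\eta(y+1)$, and hence
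\[
(u_0,u_\infty,u_{-1})(M)=\Big(\frac{-i\eta}{y+1},\ i\eta^2,\ \frac{\eta(y^3+y^2-1)}{y+1}\Big).
\]
This is the triple $(u,v,w)$ of $E=M^*$. With $u$ and $\lambda$ now referring to $E$, we get
\begin{equation}\label{E}
U(E)=-\frac{y(y-1)}{y+1},\qquad \gamma(E)=y^3+y^2-1+(y+1)^2u\lambda .
\end{equation}

Take a faithful parabolic representation of $G$, and let $y,y'$ be the parameters of $E,\overline E$. Both satisfy $y^2+(U-1)y+U=0$. If $y=y'$, then $\gamma(G)=\pm1$ and $U_0(G)=0$, which is impossible because $G$ is essential. So $y$ and $y'$ are the two roots. We call $t=y+1$ the \emph{parameter} of $G$; then $y'+1=2/t$. Multiplying out $\gamma(G)=\alpha+\beta\lambda$ gives $\alpha\in\Z[t,2/t]$ and
\begin{equation}\label{G}
U=3-t-\frac2t,\qquad \beta=u(U-5)\Big(t-\frac2t\Big),\qquad \tr\gamma(G)=2\alpha+u\beta=U(U-5)^2-2 .
\end{equation}
These formulas define a Markoff map for every $t\neq0$. All its $U_r$ lie in $\Z[t,2/t]$, and
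\begin{equation}\label{G0}
U_0(G)=-U^2(U-5)^2(U^2-6U+1).
\end{equation}
The argument for $y\neq y'$ applies equally to $\overline E+E$. So for the holonomy of $K_n$ the parameters alternate along $nG$, and $\gamma(nG)=\pm\gamma(G)^n$.

\subsection{Absolute values}\label{abs}
Now let the field carry a non-archimedean absolute value. Congruences are modulo the maximal ideal. A Markoff map is \emph{bounded} if all $|u_r|\leq1$, \emph{small} if all $|u_r|<1$, and \emph{regular} if it is bounded but not small. Each property can be checked on one Farey triangle. We apply the same words to $\partial T$.

\begin{lemma}\label{slope}
If $\partial T$ is unbounded, there is a non-zero linear form $\omega$ on $\R^2$ with $\log^+|u_{a/b}|=|\omega(a,b)|$ for all coprime $a,b$. Call its kernel, viewed in $\R\cup\{\infty\}$, the \emph{slope} of $T$. The slope of $[r]$ is $r$. If $\partial(T+T')$ is unbounded, its slope is $\infty$ when $|u|\leq1$, and is the sum of the slopes of $T$ and $T'$ when $|u|>1$.
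\end{lemma}

\begin{proof}
By the first equation of \eqref{mark}, the largest of the three numbers $\log^+|u_r|$ on a Farey triangle is the sum of the other two. This defines $\omega$ on one triangle. If an edge carries the numbers $a\geq b$, each of the two opposite vertices carries $a+b$ or $a-b$. When $b>0$ both occur, since $u_t+u_{t'}=u_ru_s$ and $u_tu_{t'}=u_r^2+u_s^2$. So the formula propagates across edges.

If $|u_r|\leq1$, the slope is $r$. If $|u|>1$, choose $|\lambda|>1$. For $k\in\Z$ we have $u_k=\pm iu(s\lambda^{-k}-s^{-1}\lambda^k)/(\lambda-\lambda^{-1})$. So the slope is $\log|s|/\log|\lambda|$, which is additive.
\end{proof}

Call $T$ \emph{tame} if, for every faithful parabolic representation and every absolute value making $\partial T$ unbounded, the slope lies in $\Q\cup\{\infty\}$ and has the type of $T$. Rational tangles are tame. By \eqref{G}, $\partial G$ is bounded if $|U|\leq1$ and has slope $\pm6$ otherwise, so $G$ is tame. Tameness is preserved by re-marking and reflection. By Lemma \ref{slope}, a sum of tame tangles of which exactly one has type $\infty$ is tame. Hence $H$, $L_q$, $L'_j$, all cable tangles, and all towers over tame tangles are tame.

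Suppose $\partial T$ is small and non-zero. By \eqref{mark}, the maximum of $|u_r|$ on a Farey triangle is attained at least twice, and it is attained at $t$ if and only if it is attained at $t'$. So the slopes at which $|u_r|$ is not maximal are either absent or are exactly those of one type. In the latter case we call that type the \emph{direction} of $\partial T$. The direction of a small rational tangle is its own type.

For $0<|u|<1$ put
\[
\|T\|=\max(|\alpha|,|\beta|)=\max(|v|,|w|)/|u|\geq1 .
\]
This norm is submultiplicative in $\gamma$ and is unchanged by inversion. We record its properties.
\begin{enumerate}
\item[(N1)] $\partial T$ is small, regular or unbounded according as $\|T\|$ is less than, equal to or greater than $|u|^{-1}$. If $\partial T$ is small, then $\|T\|>1$ exactly when its direction is $\infty$.
\item[(N2)] Adding a summand of norm $1$ does not change the norm. A clasp has norm $|u|^{-1/2}$, by \eqref{clasp}.
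\item[(N3)] In odd residue characteristic $\lambda-\lambda^{-1}$ is a unit, so $\|T\|=\max(|s|,|s|^{-1})$. The two signs $\epsilon$ in \eqref{clasp} give a clasp the two values $|s|=|u|^{\pm1/2}$.
\end{enumerate}

\begin{lemma}\label{climb}
Let $W$ be a tower over a tame tangle $T$, with a faithful parabolic representation, and let $R=T+[1/2]$. If $\partial R$ is unbounded, then $|U(W)|>1$. If $\partial R$ is small with direction $\infty$, then $|U(W)|<1$.
\end{lemma}

\begin{proof}
If $\partial T_i$ is unbounded, its slope is not $\infty$. So $|U(T_i)|>1$, and $\partial T_{i+1}$ is unbounded. If $\partial T_i$ is small with direction equal to its type, then $\|T_i\|=1$ and $\|T_i+[1/2]\|=|u|^{-1/2}$. So $\partial T_{i+1}$ is again small with direction equal to its type. Start with $i=1$.
\end{proof}

\subsection{Calculations for $L_q$ and $L'_j$}
Over any field, a Markoff map vanishing at $1/3$ and $2/3$ has $U_0=U_1=-U_{1/2}$ and $U_1=U_0U_{1/2}$. If it is non-zero, then $U_{1/2}=1$, and up to signs it is the map with
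\begin{equation}\label{trefoil}
u_\infty=2,\qquad u_k=(2k-1)i\quad(k\in\Z).
\end{equation}
Conversely, this map does vanish at $1/3$ and $2/3$.

\begin{lemma}\label{L}
Write $L=L_q$ or $L'_j$ as $T+[r]$, as in \S\ref{tangles}, and let $x,x'$ be the parameters of $T,[r]$. The following hold in characteristic $0$.
\begin{enumerate}
\item[(a)] The curve $Y$ in the $(x,x')$-plane given by $U(T)=U([r])$ is absolutely irreducible, and the function $U_0(L)$ has a pole of odd order on it.
\item[(b)] No value of $x$ gives $T$ a non-zero Markoff map with $u_{-r}=u_\infty=0$.
\item[(c)] Let $p$ be an odd prime. Suppose that $p\mid q$, or that $j-2$ is divisible by a certain positive integer depending only on $p$. Then there is a unit $a\in\C_p$ such that at $x=a$ the Markoff map of $T$ is regular, with $u_{-r}=0$ and $0<|u_\infty|<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $r=a'/b'$, so that $U([r])$ has degree $b'$ in $x'$. At a pole of $U(T)$, Lemma \ref{slope} gives $T$ a slope $a/b$, and the order of the pole is $b$. For $L_q$ we have $b=b'+1$. For $L'_j$ there are two poles, $t=0$ and $t=\infty$, and $U(G)$ has a simple pole at each. There $G$ has the opposite slopes $\pm6$, since $t\mapsto2/t$ inverts $\gamma(G)$. So the orders $b$ are the coprime numbers $6j\pm1$. By the Newton polygon at such a pole, every factor of $U([r])-U(T)$ over $\overline\Q(x)$ has degree divisible by $b'/\gcd(b,b')$. Hence $Y$ is irreducible.

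At a place of $Y$ over such a pole, $U$ has a pole of order $\operatorname{lcm}(b,b')$, and $L$ has slope $a/b+a'/b'$. So $U_0(L)$ has a pole of order $|ab'+a'b|/\gcd(b,b')$. This is odd, because exactly one of $b,b'$ is even.

(b), (c) We use \eqref{move}. For $L_q$ both statements follow from \eqref{trefoil}, in which $u_m=qi$ and the parameter is $\pm1$.

For $L'_j$ they concern $u_{1/2}$ and $u_{1/j}$ of $G$. If $u_{1/2}=0$ and the map is non-zero, then $v\neq0$ and $U=-v^4$. If $v$ were real, \eqref{G0} would give $v^2<0$. So $v$ is not real. The recurrence
\begin{equation}\label{rec}
u_{1/(k+1)}=v\,u_{1/k}-u_{1/(k-1)}
\end{equation}
shows that $u_{1/j}$ is $\pm iv$ times a Chebyshev polynomial in $v$. The roots of that polynomial are real, so $u_{1/j}\neq0$. This proves (b).

Next, $u_{1/2}=vw-u=u(f-1)$, where $f=u\alpha\beta=\alpha U(U-5)(t-2/t)$. We have $f(1)=f(2)=0$ and $f(-1)=-6$. So the Laurent polynomial $f-1$ is not a monomial, and has a root $a\neq0$. This root is a $p$-adic unit, for otherwise $|U|>1$ and the slope would be both $\pm6$ and $1/2$. Since $f(a)=1$, $U$ is a unit, so the map is regular. Its reduction takes values in a finite field. By \eqref{rec} the reduced sequence $u_{1/k}$ is periodic, and $|u_{1/j}|<1$ when the period divides $j-2$.
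\end{proof}

\section{Proving non-integrality}\label{nonint}

This section contains the proof of Proposition \ref{lower}. We fix $\overline\Q\subset\C_p$ and use Berkovich curves over $\C_p$ \cite{Ber}. Their non-rational points are the absolute values on the function field extending that of $\C_p$, and these points are dense. A function $f$ sends such a point to the \emph{Gauss point} of the projective line when $f$ is a unit there with residue transcendental over $\overline{\mathbb F}_p$. The components of the complement of the Gauss point are the residue discs. The following is \cite[Th\'eor\`eme 3.1]{CL}, applied to the pull-back of $\mathcal O(1)$ with the Weil height $h$.

\begin{theorem}[Chambert-Loir]\label{equi}
Let $C$ be a smooth projective geometrically connected curve over a number field $F$, and let $s\in F(C)$ be non-constant. Let $x_n\in C(\overline\Q)$ be a sequence in which no point occurs infinitely often, with $h(s(x_n))\to0$. Then the Galois orbits of the $x_n$ equidistribute on the Berkovich curve towards the normalized pull-back by $s$ of the Dirac mass at the Gauss point.
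\end{theorem}

\noindent In particular, suppose that $\psi\in F(C)$ has $|\psi|>1$ at some point over the Gauss point. The open set $\{|\psi|>1\}$ then has positive mass, so $\psi(x_n)$ is non-integral at a prime above $p$ for all large $n$.

Let $\X(T)$ be the Zariski closure of the set of characters of faithful parabolic representations of $T$ over $\overline\Q$. The generic character of a component comes from a representation over a finite extension of its function field, which is again faithful and parabolic. Say that $T$ \emph{detects} $p$ if $\dim\X(T)\leq1$ and the following holds: on every curve in $\X(T)$ on which $U$ is non-constant, there is a point which $U$ sends to the Gauss point and at which some trace has absolute value greater than $1$.

\subsection{Odd primes}

\begin{lemma}\label{odd}
Let $L$ and $p$ be as in Lemma \ref{L}(c). Then every tower $W$ over $L^*$ detects $p$.
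\end{lemma}

\begin{proof}
The parameters $(x,x')\in Y$ determine the character of $W$ up to the choice of a sign at each clasp. So $\dim\X(W)\leq1$, and every curve in $\X(W)$ dominates $Y$. Fix such a curve. Let $X$ be the Berkovich curve of a smooth projective cover on which the generic representation, and all square roots and eigenvalues below, are defined. Write $u=u_\infty(L)$, $v=u_0(L)=u_\infty(L^*)$ and $R=L^*+[1/2]$.

\smallskip
\noindent\emph{Step 1: a point with $|U(W)|>1$.} Take $a$ from Lemma \ref{L}(c). Let $a'$ be the value of $x'$ at which the reflected tangle $[-r]$ has the same Markoff map as $T$ has at $a$. At $(a,a')\in Y$ we have $\gamma(L)=\pm1$, so $v=0$, while $0<|u|<1$. Hence $Y$ has a non-rational point at which $x\equiv a$, $x'\equiv a'$ and $|v|<|u|^2<1$. There $\|L^*\|=|u|/|v|>|v|^{-1/2}$.

The clasp in $R$ has $\eta^4=-U_0(L)$. By Lemma \ref{L}(a), the two possible values of $\eta^2$ are conjugate over $\C_p(Y)$. So our point has lifts to $X$ realizing either sign $\epsilon$. By (N3), at one such lift $\xi_1$ we have $\|R\|=\|L^*\|\,|v|^{-1/2}>|v|^{-1}$. Thus $\partial R$ is unbounded, and $|U(W)|>1$ at $\xi_1$ by Lemma \ref{climb}.

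\smallskip
\noindent\emph{Step 2: a connected set on which $\partial L$ is small.} Let $\Omega$ be the component of $\{|u|<1\}\subset X$ containing $\xi_1$. We have $|U(T)|>1$ whenever $|x|>1$, so by continuity $|U(T)|\geq1$ at the Gauss point of the $x$-line. Hence $x(\Omega)$ lies in the residue disc of $a$. Likewise $x'(\Omega)$ lies in that of $a'$.

Let $(u,v_1,w_1)$ and $(u,v_2,w_2)$ be the triples of $T$ and $[-r]$. The squares of $v_k$, $w_k$ and $\lambda$ are congruent to constants on $\Omega$. By connectedness, so are these functions themselves. In particular both triples are regular throughout $\Omega$. Since $v_1(\lambda-\lambda^{-1})$ is a unit, we may choose the root $\lambda$ so that $w_1-v_1\lambda$ is a unit. The eigenvalue of $L$ is
\[
s=\frac{w_1-v_1\lambda}{w_2-v_2\lambda},\qquad\text{and}\qquad |v|=|u|\,|s-s^{-1}| .
\]
At $\xi_1$ we have $s\equiv\pm1$, so this holds throughout $\Omega$. Therefore $\partial L$ is small on $\Omega$, and $\|L^*\|=|s-s^{-1}|^{-1}$.

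\smallskip
\noindent\emph{Step 3: a point with $|U(W)|<1$.} The finite map $u$ takes $\Omega$ onto the open unit disc, so it has a zero in $\Omega$. Since $(w_k-v_k\lambda)(w_k-v_k\lambda^{-1})=-u^2$, at this zero $w_k=v_k\lambda^{-1}$ and $s=v_1/v_2$. If $s=\pm1$ there, the two triples would agree up to sign, contrary to Lemma \ref{L}(b). So near the zero $\|L^*\|$ stays bounded while $v\to0$, and $\|R\|$ is within a bounded factor of $|v|^{-1/2}$. At a nearby non-rational point $\xi_2\in\Omega$ we thus have $1<\|R\|<|v|^{-1}$. By (N1) and Lemma \ref{climb}, $|U(W)|<1$ at $\xi_2$.

\smallskip
\noindent\emph{Step 4: a non-integral trace.} As $\Omega$ is connected and contains $\xi_1$ and $\xi_2$, it contains a point $\xi$ which $U(W)$ sends to the Gauss point. Suppose all traces are integral at $\xi$. Conjugate the representation into $\SL(2)$ of the valuation ring, and reduce it. Since $\partial T$ and $\partial[r]$ are regular, the meridians of both strands of $L$ reduce to non-trivial unipotents. At each stage of the tower the clasp joins the two strands of $T_i$ to one another, so the same is true of the meridians of $T_i$ for $i<h$.

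Suppose $\partial T_i$ is small. Its group then reduces into a unipotent subgroup. So does the group of the next clasp, for which $\eta\equiv0$. The two groups share a non-trivial meridian, so they lie in the same unipotent subgroup, and $\partial T_{i+1}$ is small. Starting from $\partial L^*$, we find that $\partial W$ is small. This contradicts $|U(W)|=1$.
\end{proof}

\subsection{The prime $2$}

\begin{lemma}\label{two}
The tangle $H=(G+M)^*$ detects $2$.
\end{lemma}

\begin{proof}
Let $U=U(G)=U(M)$. The character is determined by the parameters $t$ of $G$ and $y$ of $M$, and $3-t-2/t=U=-y^2(y^2-1)^2$. So $\dim\X(H)\leq1$, and $y$ is non-constant on every curve in $\X(H)$. Choose a point of such a curve which $\tau=(y-1)/2$ sends to the Gauss point. There $|U|<1$, and by \eqref{E}
\[
U_0(M)=-\tau(1+2\tau)/(1+\tau)
\]
is a unit with transcendental residue. In particular $\partial M$ is regular. By \eqref{G} we have $\gamma(G)\equiv\pm1$, so $U(H)=U_0(G+M)\equiv U_0(M)$ by \eqref{gamma}. Thus $U(H)$ sends our point to the Gauss point.

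Suppose all traces are integral there, and reduce the representation as before. Both strands of $G$ end on $\partial M$, so all meridians of $G$ reduce to non-trivial unipotents. The parameters of $E$ and $\overline E$ are the roots of $y^2+(U-1)y+U$, so one of them is congruent to $1$. Consider the corresponding copy of $[-1/3]+[1/2]$, or of its reflection. Let $A_0,A_1,A_2$ be the reductions of its three upper meridians, starting at the free end of $[-1/3]$. By \eqref{clasp}, $U_0([-1/3])\equiv1$ and $U_0([1/2])\equiv0$. So $A_0$ and $A_1$ fix different lines, while $A_1$ and $A_2$ fix the same line. Hence $2-\tr A_0^{-1}A_2\neq0$. But this is the reduction of $U$, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{lower}}
In case \eqref{second}, choose $j$ so that Lemma \ref{L}(c) applies to all odd $p\in S$. In both cases each $p\in S$ is now detected by $W$ or by $H$. We call the summands other than $nG$ \emph{fixed}.

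We first show that for each fixed summand $T$, the image of $\X(T)$ under $(U,U_0,U_1)$ lies in a finite union of points and of curves on which $U$ is non-constant. For the clasp this is \eqref{clasp}. Let $T$ be tame of type $0$. If $U_0$ or $U_1$ were transcendental over $\overline\Q(U)$ on some component, an absolute value trivial on $\overline\Q(U)$ would make $\partial T$ unbounded with slope $\infty$. Tameness forbids this.

There remains $Q$, for which we use the usual duality argument. Suppose that the image is dense in the surface $(U+U_0+U_1)^2=UU_0U_1$. Then the map is a submersion at a general point $\rho$ of some component of the variety of parabolic representations. Tangent vectors at $\rho$ give classes in $H^1(\,\cdot\,;\operatorname{Ad}\rho)$ of the exterior of $Q$. They vanish on meridians, and their restrictions span the two-dimensional parabolic cohomology of the four-holed sphere. The cup product on that space is non-degenerate \cite{GHJW}. But it equals the cup product on the closed boundary of the exterior, which vanishes on classes that extend inside. So the image lies in finitely many curves. By Lemma \ref{slope}, applied at an ideal point, at most one $U_r$ is constant on each of them. The re-markings $r\mapsto r/(1+2kr)$ preserve $N(Q)$ and the type of $Q$, and all but finitely many of them make $U$ non-constant on every one of these curves. We fix one.

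Let $U_n\neq0$ be the common value of $U$ on the summands for the holonomy of $K_n$. By \S\ref{markoff} and \S\ref{calc},
\begin{equation}\label{close}
\gamma(G)^n\prod_{T\text{ fixed}}\gamma(T)=\pm1 .
\end{equation}
Suppose $U_n$ takes one value infinitely often. For those $n$, the matrix $\gamma(G)$ and the product in \eqref{close} take finitely many values. So for infinitely many $n$, $\gamma(G)$ has the same finite order $k$. Then $U_0(kG)=0$, which for $n>k$ contradicts faithfulness. Thus $U_n$ takes each value finitely often.

Let $s_n$ be the eigenvalue of $G$, so that $s_n+s_n^{-1}=U_n(U_n-5)^2-2$ and $h(U_n)\leq h(s_n)+O(1)$. By what we showed above, the eigenvalues of the fixed summands have height $O(1+h(U_n))$. So \eqref{close} gives $n\,h(s_n)=O(1+h(s_n))$, and $h(s_n)\to0$. In particular $h(U_n)$ is bounded. By Northcott's theorem the degree of $U_n$, and so that of the trace field, tends to infinity.

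Finally, let the fixed summand $T$ detect $p$. For large $n$, the character of the holonomy on $T$ lies on one of the finitely many curves in $\X(T)$ on which $U$ is non-constant. Pass to a cover of that curve carrying a function $s$ with $s+s^{-1}=U(U-5)^2-2$. If $U$ sends a point to the Gauss point, then so does $s$. Theorem \ref{equi} now gives $p\in S(K_n)$ for all large $n$. \qed

\section{Proving integrality}\label{int}

We turn to Proposition \ref{upper}. Let $K_n$ be as in \eqref{first}, let $p\notin S$, and fix any $p$-adic absolute value on a number field over which the holonomy is defined. We must show that the knot group fixes a vertex of the Bruhat--Tits tree.

Write each $G$ as $E+\overline E$, and write the sum $G+M$ in $H$ as $E+\overline E+[-1/3]+[1/2]$. The boundaries of the non-rational summands, at all stages of the construction, are disjoint spheres. They cut $S^3$ into \emph{pieces}, which are the vertices of a tree with the spheres as edges. Each piece presents the knot as
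\[
K_n=N(T_1+\dots+T_l),
\]
where each $T_k$ is rational of finite slope or is bounded by one of the spheres. Exactly one $T_k$ has type $\infty$, and it is rational. It is a clasp, except in the piece $L_q$. We have $l=3$, except in the piece belonging to $H$ and in the \emph{top} piece displayed in \eqref{first}.

\smallskip
\noindent\emph{Step 1: all boundaries are bounded.} By induction on the number of pieces it contains, the tangle on either side of any sphere is tame. The two sides have different types, so the sphere is bounded. Hence $|u|\leq1$ in every piece. The rational summands are then bounded too, by Lemma \ref{slope}.

\smallskip
\noindent\emph{Step 2: a cable tangle $V$ in $K_n$ with $|U(V)|<1$ has small boundary.} This holds for $[0]$, and is preserved by twisting and reflection. Assume it for $V$, put $R=\varphi V+[1/2]$, and suppose $|u_0(R)|<1$. If $|u_\infty(R)|=1$, then $\gamma(R)\equiv\pm1$. By \eqref{gamma}, the Markoff map of $\varphi V$ is then congruent to one that vanishes at $-1/2$. So $|U(V)|<1$ and $\partial V$ is small, contrary to $|u_\infty(\varphi V)|=1$. Hence $|u_\infty(R)|<1$, and $\partial R$ is small by \eqref{mark}.

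\smallskip
\noindent\emph{Step 3: pieces with a clasp.} Consider such a piece with $|u|<1$. If $p=2$ and $l=3$, assume also that the two summands other than the clasp are not both regular. We claim that some non-rational $T_k$ has small boundary with direction $\infty$.

If not, then by (N1) each summand other than the clasp has norm $1$ or $|u|^{-1}$, according as it is small or regular. The clasp has norm $|u|^{-1/2}$, and $\prod\gamma(T_k)=\pm1$. For odd $p$ this is impossible by (N3), since the product of the eigenvalues would have absolute value an odd power of $|u|^{1/2}$. If $p=2$, then $H$ is absent. At most one summand other than the clasp is regular: in the top piece by Step 2, and elsewhere by assumption. So (N2) gives $|u|^{-1/2}\in\{1,|u|^{-1}\}$, which is again impossible.

\smallskip
\noindent\emph{Step 4: $\partial L_q$ is not small with direction $0$.} Suppose it is, and write $L_q=[r_1]+[r_2]$. Then $|\beta|<1=|\alpha|$, so $\gamma(L_q)\equiv\pm1$. By \eqref{gamma} the Markoff maps of $[r_1]$ and $[-r_2]$ are congruent, and by (N2) they have the same norm. They cannot both be small, since exactly one would have direction $\infty$. So their common reduction is a non-zero Markoff map in characteristic $p$ that vanishes at $r_1$, $-r_2$ and $\infty$. By \eqref{move} and \eqref{trefoil}, $p$ divides $2m-1=q$. This contradicts $p\notin S$.

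\smallskip
\noindent\emph{Step 5: all spheres are regular.} Consider the forest formed by the small spheres and the pieces adjacent to them. To each of its pieces with a clasp, assign a sphere provided by Step 3. The direction of this sphere is the type of the side on which the piece lies. The two sides have different types, so no sphere is assigned twice. If $L_q$ belongs to the forest, assign its boundary to it. The other side of $\partial L_q$ has type $0$ in the marking of $L_q$, so by Step 4 this sphere has not been used. We have injected the vertices of a finite forest into its edges. So the forest is empty.

\smallskip
\noindent\emph{Step 6: a fixed vertex.} On the Bruhat--Tits tree, unipotents $A,B$ have a common fixed vertex if $|2-\tr AB|\leq1$, and exactly one if equality holds. Also, finitely many subtrees that meet pairwise have a common vertex. The group of a four-punctured sphere is generated by three meridians whose pairwise products represent a Farey triangle. So it fixes a vertex if the sphere is bounded, and exactly one if the sphere is regular.

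The group of a piece is generated by the groups of its $l$ summing discs. Consecutive discs have a common fixed vertex, by Step 1. By Steps 3 and 5, every piece has $l=3$ or $|u|=1$. In the first case the three fixed subtrees meet pairwise. In the second, each is a single vertex. Either way, the group of the piece fixes a vertex. Adjacent pieces share a regular sphere, so they fix the same vertex. Hence the knot group fixes a vertex, and all its traces are integral at the chosen place. \qed

\section{Questions and comments}\label{questions}

\noindent\textbf{The prime $3$:} We have not been able to remove the hypothesis $3\notin S$ from Theorem \ref{main}(b). It is used only in Lemma \ref{realize}(c). If $3\mid q$, then $m\equiv2\bmod3$. The filling of $[1/3]$ along $2$ is the figure-eight knot, so the proof of that lemma shows that $\nu(L_q^*)$ lies in the ideal $(2,1+z^2)$. A different tangle is therefore needed. By Theorem \ref{conc}, the condition $3\in S(K)$ does not itself restrict the Alexander polynomial.

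\medskip
\noindent\textbf{Question 1:} \emph{Is there a hyperbolic knot $K$ with trivial Alexander polynomial and $S(K)=\{3\}$?}

\medskip
\noindent\textbf{Concordance:} The argument of \S\ref{int} does not apply to the knots \eqref{second}, which may have non-integral trace at primes outside $S$.

\medskip
\noindent\textbf{Question 2:} \emph{Does every concordance class contain, for each finite set $S$ of primes, a hyperbolic knot $K$ with $S(K)=S$?}

\end{document}
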